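\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\numberwithin{equation}{section}

\newtheorem*{main}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{lem}{Lemma}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dpr}{^{\prime\prime}}

\begin{document}

\title[Averaging in $q$-deformed Araki--Woods algebras]{An averaging proof of fullness and bicentralizer triviality for $q$-deformed Araki--Woods algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q\in(-1,1)$ and let $(H_\R,U_t)$ be a strongly continuous orthogonal representation of $\R$ with nonzero weakly mixing part. Houdayer and Isono showed that $\Gamma_q(H_\R,U_t)\dpr$ is a full factor of type $\rm III_1$ with trivial bicentralizer. We derive all of these properties from one elementary averaging estimate on the $q$-Fock space. The proof needs no ultraproducts, no Wick formula, and no earlier result on factoriality, amenability or type of these algebras.
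\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be a faithful normal state on a von Neumann algebra $M$, and write $(a\varphi b)(y)=\varphi(bya)$. A bounded sequence $(a_n)_n$ in $M$ belongs to the \emph{asymptotic centralizer} $\AC(M,\varphi)$ when $\|a_n\varphi-\varphi a_n\|\to0$. The \emph{bicentralizer} is
$$\rB(M,\varphi)=\{x\in M \mid [x,a_n]\to 0 \text{ $\ast$-strongly for every }(a_n)_n\in\AC(M,\varphi)\}.$$
For a type $\rm III_1$ factor, the equality $\rB(M,\varphi)=\C1$ is independent of $\varphi$, and Connes asked whether it always holds. Haagerup proved it for injective factors \cite{Ha85}. The general case was recently settled by Houdayer and Marrakchi \cite{HM26}, and other proofs appear in \cite{OAI26,Zh26}.

This paper concerns Hiai's $q$-deformations \cite{Hi02} of Shlyakhtenko's free Araki--Woods factors \cite{Sh97}. We give a short direct proof of the following theorem of Houdayer and Isono \cite{HI20}. The space $H_\R$ need not be separable.

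\begin{main}
Let $q\in(-1,1)$. If a strongly continuous orthogonal representation $(H_\R,U_t)$ has nonzero weakly mixing part, then $\Gamma_q(H_\R,U_t)\dpr$ is a full factor of type $\rm III_1$ and its bicentralizer is trivial.
\end{main}

As in \cite{HI20}, this has the following consequence.

\begin{maincor}
If in addition $H_\R$ is separable, then some maximal abelian subalgebra of $\Gamma_q(H_\R,U_t)\dpr$ is the range of a faithful normal conditional expectation.
\end{maincor}

In earlier work, the conclusions of the theorem have separate proofs.
\begin{itemize}
\item Factoriality and the type are due to Bikram and Mukherjee \cite[Theorem 8.1]{BM16}. See \cite{KSW23} for arbitrary representations.
\item Fullness is obtained in \cite{HI20} by adapting \'Sniady's spectral gap argument \cite{Sn03}. See \cite{KW24} for arbitrary representations.
\item For the bicentralizer, \cite{HI20} embeds an almost periodic $q$-Araki--Woods algebra in the Ocneanu ultrapower, constructs unitaries in its centralizer using Hiai's factoriality and non-amenability theorems, and applies a commutant lemma modeled on \cite{SW16}. Bikram \cite{Bi24} shortened the construction of the unitaries by using later factoriality theorems. Once the type is known, one can also appeal to \cite{HM26}.
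\end{itemize}
We use none of these results. Apart from the construction of the algebra and of its modular group, the proof of the Main Theorem relies only on basic modular theory and on the Connes spectrum.

Let $Q$ be multiplication by $q^n$ on tensors of length $n$. Our starting point is that
$$\frac1n\sum_{i=1}^n W(e_i)^*\,x\,W(e_i)\,\Omega\approx Qx\Omega$$
for orthonormal vectors $e_1,\dots,e_n$ in a fixed bounded spectral subspace, uniformly for $\|x\Omega\|\le1$. Weak mixing allows us to take these vectors in an arbitrarily thin spectral band. Averaging twice, over bands around $s$ and $t$, we approximate $Q^2$ using operators of modular frequency close to $s+t$. The choice $t=-s$ gives both fullness and the triviality of the bicentralizer, because $Q^2$ has a spectral gap. The choice $t=s$ puts $2s$ in the Connes spectrum, which gives the type.

The averaging itself is not new. In the tracial case, Bo\.zejko, K\"ummerer and Speicher used its weak convergence to prove factoriality \cite[Section 2]{BKS97}; see also \cite[Section 3]{Hi02} for almost periodic representations. Norm estimates of this kind underlie \cite{Sn03}, and our Lemma \ref{lem-average} is the non-tracial version of \cite[Lemma 2.1(1)]{DY26}. Approximate eigenvectors were already applied to the bicentralizer in \cite{Ho08,HI20}. What we add is the double average over thin bands, and the observation that it proves the whole theorem.

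\section{Preliminaries}

Inner products are linear in the second variable.

\subsection*{Modular spectral subspaces and fullness}

Let $\Omega$ be a cyclic and separating unit vector for $M$, with vector state $\varphi$, modular operator $\Delta$, modular group $\sigma^\varphi$ and centralizer $M_\varphi$. Put $\|x\|_\varphi=\|x\Omega\|$. For $s\in\R$ and $\delta\geq0$, let $M(s,\delta)$ be the set of $x\in M$ such that $x\Omega$ lies in the spectral subspace of $\log\Delta$ for $[s-\delta,s+\delta]$. These are Arveson's spectral subspaces of $\sigma^\varphi$. They satisfy $M(0,0)=M_\varphi$ and
\begin{equation}\label{eq-arveson}
M(s,\delta)^*=M(-s,\delta),\qquad M(s,\delta)\,M(t,\delta')\subset M(s+t,\delta+\delta'),
\end{equation}
see \cite[Section XI.1]{Ta03}. For $a\in M(0,\delta)$ and $y\in M$, we have $\varphi(ya)=\langle y^*\Omega,a\Omega\rangle$ and $\varphi(ay)=\langle y^*\Omega,\Delta a\Omega\rangle$. Hence
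\begin{equation}\label{eq-ac}
\|a\varphi-\varphi a\|\le\|(1-\Delta)a\Omega\|\le(e^{\delta}-1)\|a\|\qquad(a\in M(0,\delta)).
\end{equation}

The \emph{Connes spectrum} $\Gamma(\sigma^\varphi)$ consists of all $s\in\R$ such that $pMp\cap M(s,\delta)\neq\{0\}$ for every $\delta>0$ and every nonzero projection $p\in M_\varphi$. It is a closed subgroup of $\R$, and a factor $M$ is of type $\rm III_1$ exactly when $\Gamma(\sigma^\varphi)=\R$ \cite[Sections 2.2 and 3.2]{Co73}.

A bounded net $(x_i)_i$ in $M$ is \emph{centralizing} if $\|x_i\psi-\psi x_i\|\to0$ for all $\psi\in M_*$. A factor is \emph{full} if every such net satisfies $x_i-\varphi(x_i)1\to0$ $\ast$-strongly \cite{Co74}. For a centralizing net we have
\begin{equation}\label{eq-central}
\|[x_i,y]\|_\varphi\to0\qquad(y\in M),
\end{equation}
because $[x_i,y]\varphi=[x_i,y\varphi]-y[x_i,\varphi]$ and $\|z\|_\varphi^2\le\|z\|\,\|z\varphi\|$ for $z\in M$.

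\subsection*{The $q$-Fock space}

Fix $q\in(-1,1)$ and put $c=(1-|q|)^{-1/2}$. For a Hilbert space $H$, the operator $G_n=\sum_{\pi\in\mathfrak S_n}q^{\mathrm{inv}(\pi)}\pi$ on $H^{\otimes n}$ is strictly positive \cite{BS91}. The \emph{$q$-Fock space} $\cF$ is the completion of $\C\Omega\oplus\bigoplus_{n\ge1}H^{\otimes n}$, where $H^{\otimes n}$ carries the inner product $\langle\,\cdot\,,G_n\,\cdot\,\rangle$. The creation operators are $\ell(\xi)\zeta=\xi\otimes\zeta$ and $r(\xi)\zeta=\zeta\otimes\xi$. Define a self-adjoint contraction $Q$ on $\cF$ by $Q\Omega=\Omega$ and $Q=q^n$ on $H^{\otimes n}$.

The next lemma is standard \cite{BS91,BS94}. We prove it because it is all that we need to know about $\cF$.

\begin{lem}\label{lem-fock}
The following hold.
\begin{enumerate}
\item For $\xi_1,\dots,\xi_m\in H$ and $\zeta_1,\dots,\zeta_m\in\cF$,
$$\Big\|\sum_i\ell(\xi_i)\zeta_i\Big\|_{\cF}\le c\,\Big\|\sum_i\xi_i\otimes\zeta_i\Big\|_{H\otimes\cF},$$
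where $H\otimes\cF$ is the usual Hilbert tensor product. Moreover, $\|r(\xi)\|=\|\ell(\xi)\|\le c\|\xi\|$ for $\xi\in H$.
\item For $\xi,\eta\in H$, we have $[\ell(\xi),r(\eta)]=0$ and $[\ell(\xi)^*,r(\eta)]=\langle\xi,\eta\rangle Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v_k$ be the unitary on $H^{\otimes(n+1)}$ that moves the $k$th factor to the front, and put $V=\sum_{k=1}^{n+1}q^{k-1}v_k$. Sorting permutations by the factor they put first gives $G_{n+1}=(1\otimes G_n)V$.

(1) Since $\|V\|\le c^2$, we have
$$G_{n+1}^2=(1\otimes G_n)VV^*(1\otimes G_n)\le c^4(1\otimes G_n)^2.$$
Taking square roots gives $G_{n+1}\le c^2(1\otimes G_n)$, which is the stated inequality. Reversing the order of tensors is a unitary on $\cF$ that conjugates $\ell(\xi)$ to $r(\xi)$.

(2) The first relation is clear. The factorization of $G_{n+1}$ shows that $\ell(\xi)^*$ acts on $H^{\otimes(n+1)}$ as $V$ followed by pairing the first factor with $\xi$. Separating the term $k=n+1$ gives $\ell(\xi)^*(\zeta\otimes\eta)=(\ell(\xi)^*\zeta)\otimes\eta+q^n\langle\xi,\eta\rangle\zeta$ for $\zeta\in H^{\otimes n}$.
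\end{proof}

\subsection*{$q$-deformed Araki--Woods algebras}

Let $H$ be the complexification of $H_\R$, with conjugation $I$, and write $U_t=A^{\ri t}$ on $H$. Then $IAI=A^{-1}$. The closed antilinear involution $T=IA^{-1/2}=A^{1/2}I$ has adjoint $T^*=IA^{1/2}$. For $\xi\in\dom T$ and $\eta\in\dom T^*$, put
$$W(\xi)=\ell(\xi)+\ell(T\xi)^*,\qquad W^r(\eta)=r(\eta)+r(T^*\eta)^*.$$
From now on, $M=\Gamma_q(H_\R,U_t)\dpr$ is the von Neumann algebra generated by the operators $W(\xi)$. The vector $\Omega$ is cyclic and separating for $M$, and the vacuum state $\varphi$ satisfies $\sigma_t^\varphi(W(\xi))=W(U_{-t}\xi)$ \cite{Hi02}. By Lemma \ref{lem-fock}(2),
$$[W(\xi),W^r(\eta)]=\big(\langle T\xi,\eta\rangle-\langle T^*\eta,\xi\rangle\big)Q=0,$$
so $W^r(\eta)\in M'$.

Let $H(s,\delta)$ be the spectral subspace of $-\log A$ for $[s-\delta,s+\delta]$. Then $IH(s,\delta)=H(-s,\delta)$. Since $W(\xi)\Omega=\xi$ and $\Delta^{\ri t}\xi=A^{-\ri t}\xi$, we have $W(\xi)\in M(s,\delta)$ for $\xi\in H(s,\delta)$. Put
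$$\Sigma=\{s\in\R\mid \dim H(s,\delta)=\infty\text{ for all }\delta>0\},$$
and note that $\Sigma=-\Sigma$. The spectral measure of a nonzero vector in the weakly mixing part has no atoms, so its support is uncountable and contained in $\Sigma$. Thus \emph{$\Sigma$ is uncountable under the hypothesis of the Main Theorem.}

\section{Two averaging lemmas}

\subsection*{A lemma for single averages}

\begin{lem}\label{lem-average}
Let $R>0$ and put $C=c(1+e^{R/2})$. Let $e_1,\dots,e_n\in H(0,R)$ be orthonormal. Then $\|W(e_i)\|\le C$, and there is a bounded operator $X$ on $\cF$ with $\|X-Q\|\le C^2/\sqrt n$ such that
$$\frac1n\sum_{i=1}^nW(e_i)^*\,x\,W(e_i)\,\Omega=Xx\Omega\qquad(x\in M).$$
\end{lem}

\begin{proof}
On $H(0,R)$, the operators $A^{\pm1/2}$ have norm at most $e^{R/2}$. Hence $W(e_i)$ and $b_i=W^r(e_i)$ have norm at most $C$. Since $b_i\in M'$ and $b_i\Omega=e_i=W(e_i)\Omega$, we have $xW(e_i)\Omega=b_ix\Omega$. So we may take $X=\frac1n\sum_iW(e_i)^*b_i$.

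Now $W(e_i)^*=\ell(Te_i)+\ell(e_i)^*$, and $[\ell(e_i)^*,b_i]=Q$ by Lemma \ref{lem-fock}(2). Therefore
$$X-Q=\frac1n\sum_i\ell(Te_i)\,b_i+\Big(\frac1n\sum_i\ell(e_i)\,b_i^*\Big)^*.$$
The vectors $e_i$ are orthonormal, and $Te_i=A^{1/2}Ie_i$, where the vectors $Ie_i$ are orthonormal in $H(0,R)$. Lemma \ref{lem-fock}(1) thus gives
$$\Big\|\sum_i\ell(Te_i)\,b_i\Big\|\le c\,e^{R/2}C\sqrt n,\qquad\Big\|\sum_i\ell(e_i)\,b_i^*\Big\|\le c\,C\sqrt n.$$
These two bounds add up to $C^2\sqrt n$.
\end{proof}

\subsection*{A lemma for double averages}

\begin{lem}\label{lem-double}
Let $s,t\in\Sigma$. There are a constant $K$, numbers $\varepsilon_n\to0$, and nonempty finite families $F_n$ of elements of $M(s+t,2/n)$ of norm at most $K$, such that the maps $\Theta_n(x)=\frac1{|F_n|}\sum_{a\in F_n}a^*xa$ satisfy
\begin{equation}\label{eq-double}
\|\Theta_n(x)\Omega-Q^2x\Omega\|\le\varepsilon_n\|x\|_\varphi\qquad(x\in M).
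\end{equation}
\end{lem}

\begin{proof}
For each $n$, choose orthonormal vectors $e_1,\dots,e_n\in H(s,1/n)$ and orthonormal vectors $f_1,\dots,f_n\in H(t,1/n)$. Apply Lemma \ref{lem-average} to each family, with $R=|s|+|t|+1$. We obtain operators $X_n$ and $Y_n$, both converging to $Q$ in norm.

Let $F_n=(W(f_j)W(e_i))_{1\le i,j\le n}$. Its members have norm at most $K=C^2$ and lie in $M(s+t,2/n)$ by \eqref{eq-arveson}. The map $\Theta_n$ is the composition of the two single averages, so $\Theta_n(x)\Omega=X_nY_nx\Omega$. Take $\varepsilon_n=\|X_nY_n-Q^2\|$.
\end{proof}

\section{Proofs of Main Theorem and Corollary}

\begin{proof}[Proof of Main Theorem]
Choose $s\in\Sigma$ and apply Lemma \ref{lem-double} with $t=-s$, so that $F_n\subset M(0,2/n)$. For $x\in M$,
$$(Q^2-1)x\Omega=\big(Q^2x\Omega-\Theta_n(x)\Omega\big)+\big(\Theta_n(x)-x\Theta_n(1)\big)\Omega+x\big(\Theta_n(1)\Omega-\Omega\big).$$
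By \eqref{eq-double}, the first and third terms have norm at most $\varepsilon_n\|x\|$. In the second term, $\Theta_n(x)-x\Theta_n(1)$ is the average over $a\in F_n$ of $a^*[x,a]-[x,a^*a]$. Also, $1-Q^2$ vanishes on $\Omega$ and is at least $1-q^2$ on $\Omega^\perp$. Hence, for all $n$ and all $x\in M$,
\begin{equation}\label{eq-gap}
(1-q^2)\|x-\varphi(x)1\|_\varphi\le\max_{a\in F_n}\Big(K\|[x,a]\|_\varphi+\|[x,a^*a]\|_\varphi\Big)+2\varepsilon_n\|x\|.
\end{equation}

\medskip\noindent\emph{Factoriality and fullness.}
If $x$ is central, letting $n\to\infty$ in \eqref{eq-gap} gives $x\in\C1$. So $M$ is a factor. Let $(x_i)_i$ be a centralizing net in the unit ball. Since $F_n$ is finite, \eqref{eq-central} and \eqref{eq-gap} give
$$(1-q^2)\limsup_i\|x_i-\varphi(x_i)1\|_\varphi\le2\varepsilon_n$$
for each $n$. Thus $x_i-\varphi(x_i)1\to0$ strongly. The same applies to $(x_i^*)_i$, so $M$ is full.

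\medskip\noindent\emph{The bicentralizer.}
Let $x\in\rB(M,\varphi)$, and let $a_n\in F_n$ attain the maximum in \eqref{eq-gap}. Then $a_n\in M(0,2/n)$, and $a_n^*a_n\in M(0,4/n)$ by \eqref{eq-arveson}. Both sequences are bounded, so they belong to $\AC(M,\varphi)$ by \eqref{eq-ac}. The right-hand side of \eqref{eq-gap} therefore tends to $0$, and $x\in\C1$.

\medskip\noindent\emph{The type.}
Let $s\in\Sigma$ be arbitrary, and now apply Lemma \ref{lem-double} with $t=s$. For a nonzero projection $p\in M_\varphi$, we have $\|pap\|_\varphi^2=\varphi(pa^*pap)=\varphi(pa^*pa)$. By \eqref{eq-double},
$$\frac1{|F_n|}\sum_{a\in F_n}\|pap\|_\varphi^2=\langle p\Omega,\Theta_n(p)\Omega\rangle\longrightarrow\|Qp\Omega\|^2\ge|\langle\Omega,Qp\Omega\rangle|^2=\varphi(p)^2>0.$$
So for every large $n$, some $a\in F_n$ has $pap\ne0$, and $pap\in pMp\cap M(2s,2/n)$ by \eqref{eq-arveson}. This shows that $2s\in\Gamma(\sigma^\varphi)$. Since $\Sigma$ is uncountable, the closed subgroup $\Gamma(\sigma^\varphi)$ is all of $\R$, and $M$ is of type $\rm III_1$.
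\end{proof}

\begin{proof}[Proof of Corollary]
A type $\rm III_1$ factor with separable predual and trivial bicentralizer has a faithful normal state $\psi$ with $M_\psi'\cap M=\C1$ \cite[Theorem 3.1]{Ha85}. By \cite{Po81}, $M_\psi$ then contains a maximal abelian subalgebra of $M$. This subalgebra is fixed by $\sigma^\psi$, so it is the range of a $\psi$-preserving conditional expectation.
\end{proof}

\section{Remark on the hypothesis}

Weak mixing was used only to ensure that $\Sigma$, the essential spectrum of $\log A$, is uncountable. Whenever $\Sigma\neq\emptyset$, the same proof shows that $M$ is a full factor with $\rB(M,\varphi)=\C1$ and $\Sigma+\Sigma\subset\Gamma(\sigma^\varphi)$. This covers, for instance, every infinite dimensional representation for which $A$ is bounded.

\begin{thebibliography}{KSW23}

\bibitem[Bi24]{Bi24} P. Bikram, \textit{Connes' bicentralizer problem for mixed $q$-deformed Araki--Woods algebras.} \texttt{arXiv:2410.09490}

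\bibitem[BM16]{BM16} P. Bikram and K. Mukherjee, \textit{Generator masas in $q$-deformed Araki--Woods von Neumann algebras and factoriality.} J. Funct. Anal. {\bf 273} (2017), 1443--1478.

\bibitem[BKS97]{BKS97} M. Bo\.zejko, B. K\"ummerer and R. Speicher, \textit{$q$-Gaussian processes: non-commutative and classical aspects.} Comm. Math. Phys. {\bf 185} (1997), 129--154.

\bibitem[BS91]{BS91} M. Bo\.zejko and R. Speicher, \textit{An example of a generalized Brownian motion.} Comm. Math. Phys. {\bf 137} (1991), 519--531.

\bibitem[BS94]{BS94} M. Bo\.zejko and R. Speicher, \textit{Completely positive maps on Coxeter groups, deformed commutation relations, and operator spaces.} Math. Ann. {\bf 300} (1994), 97--120.

\bibitem[Co73]{Co73} A. Connes, \textit{Une classification des facteurs de type $\rm III$.} Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 6} (1973), 133--252.

\bibitem[Co74]{Co74} A. Connes, \textit{Almost periodic states and factors of type $\rm III_1$.} J. Funct. Anal. {\bf 16} (1974), 415--445.

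\bibitem[DY26]{DY26} C. Ding and Z. Yang, \textit{Non-isomorphism of $q$-Gaussian von Neumann algebras in infinite variables.} \texttt{arXiv:2609.07052}

\bibitem[Ha85]{Ha85} U. Haagerup, \textit{Connes' bicentralizer problem and uniqueness of the injective factor of type $\rm III_1$.} Acta Math. {\bf 158} (1987), 95--148.

\bibitem[Hi02]{Hi02} F. Hiai, \textit{$q$-deformed Araki--Woods algebras.} Operator algebras and mathematical physics (Constan\c{t}a, 2001), 169--202, Theta, Bucharest, 2003.

\bibitem[Ho08]{Ho08} C. Houdayer, \textit{Free Araki--Woods factors and Connes' bicentralizer problem.} Proc. Amer. Math. Soc. {\bf 137} (2009), 3749--3755.

\bibitem[HI20]{HI20} C. Houdayer and Y. Isono, \textit{Connes' bicentralizer problem for $q$-deformed Araki--Woods algebras.} \texttt{arXiv:2002.02137}

\bibitem[HM26]{HM26} C. Houdayer and A. Marrakchi, \textit{The classification of flows on $\rm II_1$ factors and Connes' bicentralizer problem.} \texttt{arXiv:2609.11462}

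\bibitem[KSW23]{KSW23} M. Kumar, A. Skalski and M. Wasilewski, \textit{Full solution of the factoriality question for $q$-Araki--Woods von Neumann algebras via conjugate variables.} \texttt{arXiv:2301.08619}

\bibitem[KW24]{KW24} M. Kumar and S. Wang, \textit{Fullness of $q$-Araki--Woods factors.} \texttt{arXiv:2401.07504}

\bibitem[OAI26]{OAI26} OpenAI, \textit{Bounded recovery for modular spectral averages.} Preprint 2026, \texttt{github.com/openai/math}

\bibitem[Po81]{Po81} S. Popa, \textit{On a problem of R.V. Kadison on maximal abelian $\ast$-subalgebras in factors.} Invent. Math. {\bf 65} (1981), 269--281.

\bibitem[Sh97]{Sh97} D. Shlyakhtenko, \textit{Free quasi-free states.} Pacific J. Math. {\bf 177} (1997), 329--368.

\bibitem[SW16]{SW16} A. Skalski and S. Wang, \textit{Remarks on factoriality and $q$-deformations.} Proc. Amer. Math. Soc. {\bf 146} (2018), 3813--3823.

\bibitem[Sn03]{Sn03} P. \'Sniady, \textit{Factoriality of Bo\.zejko--Speicher von Neumann algebras.} Comm. Math. Phys. {\bf 246} (2004), 561--567.

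\bibitem[Ta03]{Ta03} M. Takesaki, \textit{Theory of operator algebras II.} Encyclopaedia Math. Sci. {\bf 125}, Springer, Berlin, 2003.

\bibitem[Zh26]{Zh26} S. Zhou, \textit{A Poisson boundary solution to Connes' bicentralizer conjecture and Kadison's problem on MASA.} \texttt{arXiv:2611.24787}

\end{thebibliography}

\end{document}
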